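\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\Rp}{\overline{\mathbb R}{}^{n}_{+}}
\newcommand{\cA}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\dbar}{{\mathchar'26\mkern-12mu d}}
\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\OPL}{OPL}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Green operators in Besov and Triebel--Lizorkin spaces]
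{A short proof of the continuity and Fredholm theorems
for Green operators in Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnsen's theorems on the continuity and the Fredholm properties of
Boutet de~Monvel operators in $B^s_{p,q}$ and $F^s_{p,q}$ are given a
short proof. It covers all $p,q\in\,]0,\infty]$ ($p<\infty$ in the $F$
case), all orders and all integer classes, and it includes the
sharpness of the condition on $s$.

After composition with the restriction to the half-space, every entry
of a Green operator is an ordinary pseudo-differential operator plus a
term whose symbol obeys one common estimate, in which the class is an
exponent. A single pointwise inequality then handles all the entries.
Trace theorems, boundedness of the extension by zero, paraproducts,
interpolation and Laguerre expansions are not needed.
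\end{abstract}

\maketitle

\section{Summary}\label{summ-sect}

Let $\Omega\subset\Rn$ be open and bounded, with smooth boundary
$\Gamma$. The solution of the Dirichlet problem
\begin{equation}
 -\Delta u=f\quad\text{in }\Omega,\qquad
 u=\varphi\quad\text{on }\Gamma
\end{equation}
can be written $u=(P_\Omega+G)f+K\varphi$ with operators from the
calculus of Boutet de~Monvel \cite{BM}. Here, as for general elliptic
problems, estimates of $u$ come down to continuity properties of the
calculus. In the Besov and Triebel--Lizorkin scales these were
established by Johnsen \cite{J96}. The aim below is to prove his main
theorems, in their full generality, by a shorter route.

This section contains the statements. Section~\ref{prel-sect} collects
what is needed about the spaces, Section~\ref{Rnp-sect} brings the
operators into a common form, and Section~\ref{cont-sect} estimates
that form. The theorems are deduced in Section~\ref{grn-sect}.

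\subsection*{On the spaces}
To treat both scales at once, fix $p,q\in\,]0,\infty]$ and let either
$A^s=B^s_{p,q}$ and $o=q$, or $A^s=F^s_{p,q}$ and $o=p<\infty$. This
notation applies on $\Rn$, $\Rp$ and $\overline\Omega$. On the boundary
a shift is built into it:
\begin{equation}\label{bd-eq}
 A^s(\Gamma):=B^{s-1/p}_{p,o}(\Gamma),\qquad
 A^s(\R^{n-1}):=B^{s-1/p}_{p,o}(\R^{n-1}).
\end{equation}
The critical smoothness is expressed by
\begin{equation}\label{tau-eq}
 \tau_p:=\max(\tfrac1p-1,\tfrac np-n)
        =\tfrac1p-1+(n-1)(\tfrac1p-1)_+ .
\end{equation}

\subsection*{On the calculus}
A Green operator is a matrix
\[
 \cA=\begin{pmatrix}P_\Omega+G&K\\ T&S\end{pmatrix}
 \colon X^\infty\to Y^\infty,
\]
where $X^\infty=C^\infty(\overline\Omega)^N\oplus C^\infty(\Gamma)^M$
and $Y^\infty=C^\infty(\overline\Omega)^{N'}\oplus
C^\infty(\Gamma)^{M'}$. Its entries, of type $1,0$, are defined in
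Section~\ref{Rnp-sect}. It has order $d$ if all entries do, and class
$r$ if $P_\Omega+G$ and $T$ do. (Class $r$ always means class at most
$r$.) Set
\[
 X=A^s(\overline\Omega)^N\oplus A^s(\Gamma)^M,\qquad
 Y=A^{s-d}(\overline\Omega)^{N'}\oplus A^{s-d}(\Gamma)^{M'},
\]
and call the pair $(X,Y)$ \emph{admissible} if $s>r+\tau_p$. The first
result is \cite[Thm.~1.1]{J96}.

\begin{thm}\label{cont-thm}
Let $\cA$ have order $d\in\R$ and class $r\in\Z$.

$1^\circ$ For every admissible pair, $\cA$ extends to a bounded
operator $X\to Y$. Any two of these extensions agree where both are
defined.

$2^\circ$ If $s<r+\tau_p$ and $\cA$ is continuous from $X^\infty$, with
the topology of $X$, to
$\mathcal D'(\Omega)^{N'}\times\mathcal D'(\Gamma)^{M'}$, then $\cA$
has class $r-1$.
\end{thm}

A polyhomogeneous $\cA$ of order $d\in\Z$ is \emph{injectively
(surjectively) elliptic} if its principal symbol and its principal
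boundary symbol operator are injective (surjective), and
\emph{elliptic} if it is both. The next statement contains Theorem~1.3
and Corollaries~1.2 and~1.4 of \cite{J96}.

\begin{thm}\label{fred-thm}
Let $\cA$ have order $d\in\Z$ and class $r\in\Z$, and let $(X,Y)$ and
$(X_1,Y_1)$ run through the admissible pairs of both scales.

$1^\circ$ If $\cA$ is injectively elliptic, then $\cA\colon X\to Y$ has
closed range, and its kernel is a finite dimensional subspace of
$X^\infty$ independent of the pair. If $u\in X$ and $\cA u\in Y_1$,
then $u\in X_1$.

$2^\circ$ If $\cA$ is surjectively elliptic, then $\cA X$ is closed,
and there is a subspace $\cN\subset Y^\infty$ with
$Y=\cN\oplus\cA X$. Any subspace of $Y^\infty$ that has this property
for one pair is finite dimensional and has it for all pairs.

$3^\circ$ Let $\cA$ be surjectively elliptic, and let
$\cN\subset Y^\infty$ be a subspace whose elements $(g,\eta)$ have
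vanishing normal derivatives $\gamma_jg$ for $0\le j<d-r$. Let
$\cN^\perp$ refer to the sesquilinear $L_2$ pairing. If
$\cA X=\cN^\perp\cap Y$ for one pair, then this identity and
$Y=\cN\oplus\cA X$ hold for all pairs.
\end{thm}

The version for multi-order systems in vector bundles,
\cite[Thm.~5.2]{J96}, is obtained in Section~\ref{mo-ssect}.

\subsection*{The methods}
An element of $A^s(\Rp)$ is by definition a restriction $r^+v$, and the
idea is to let the operators act directly on $v$. One finds
\[
 (P_++G)r^+v=r^+(Pv+Hv),\qquad
 Hv(x)=\int e^{\im x'\cdot\xi'}h(x,\xi)\hat v(\xi)\,\dbar\xi ,
\]
and $K$, $T$ and $S$ have the same form as $H$, with $\xi_n$ or $x_n$
or both absent. For every class $r$, positive or negative, $h$ is
concentrated in the layer $|x_n|\lesssim\ang{\xi'}^{-1}$ and has size
$\ang{\xi'}^{d}(\ang\xi/\ang{\xi'})^{r-1}$.

The part of $H$ where $|\xi'|\sim2^k$ and $|\xi|\sim2^j$ is estimated
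pointwise by a maximal function of $v$, taken at $x_n=0$. Apart from
$2^{kd}$, this costs $2^{(j-k)(r-1)}$ for the symbol and
$2^{(j-k)(n-1)(1/p-1)_+}$ for a convolution in $L_p(\R^{n-1})$, while
the smoothness of $v$ gains $2^{-(j-k)(s-1/p)}$. By \eqref{tau-eq} the
sum over $j\ge k-1$ converges exactly when $s>r+\tau_p$.

Three standard facts about the spaces are quoted, namely (F1)--(F3) in
Section~\ref{prel-sect}, together with Seeley's extension coefficients.
For Theorem~\ref{cont-thm} the calculus contributes only its
definitions and their coordinate invariance. For Theorem~\ref{fred-thm}
one also needs, as in \cite{J96}, the existence of parametrices; this
is used only on $C^\infty$.

\subsection*{Comparison with other works}
The $L_2$ theory is in \cite{BM}. Grubb \cite{G90} treated the Bessel
potential and Besov spaces with $1<p<\infty$ and introduced negative
class for $P_\Omega+G$. Franke's thesis \cite{F} is the forerunner of
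\cite{J96} for $p\le1$. Later work such as \cite{G14} relies on
\cite{J96}, and Hummel and Lindemulder \cite{HL} have estimated
$x'$-independent Poisson operators in weighted spaces. I know of no
other proof of the full theorems.

In \cite{J96} each type of operator has its own argument. Poisson
operators are reduced to an estimate of $v\mapsto v\otimes\delta_0$.
The treatment of $P_+$ uses the multiplier theorem for the
characteristic function of $\Rn_+$, an induction on $s$, paraproducts,
and two interpolation methods. Trace operators are then handled through
$P_+$, the trace theorem and duality, and singular Green operators
through Laguerre series of products $K_\nu T_\nu$. Negative class is a
further step, and the Fredholm properties are derived from the $L_p$
results of \cite{G90}. Here Proposition~\ref{layer-prop} and
Theorem~\ref{layer-thm} replace these continuity arguments, and the
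Fredholm properties come from the Riesz theory in one Hilbert space.

Several ingredients are known. That $r^+Pe^-$, composed with a
reflection, is a singular Green operator is a basic fact of the
calculus \cite{BM,G84,GK}. Lemma~\ref{tr-lem} is a direct proof of it;
for its case $x_n=0$, compare \cite{GH} and \cite[Prop.~3.4]{J96}.
Fourier transformation of symbol-kernels in the normal variable goes
back to \cite{BM}. The dyadic strips of Lemma~\ref{slice-lem} come from
proofs of the trace theorem, see \cite[2.7.2]{T83}, \cite{FJ} and
\cite{JS}. Lemma~\ref{point-lem} combines almost orthogonality, as in
\cite{FJ}, with a two-scale variant of the pointwise estimates in
\cite{J11}. Testing the class on functions dilated in $x_n$ is also
done in \cite{G90,J96}. The contribution here is the use of
\eqref{layer-eq} as a common description of all entries and classes,
and the proof that this estimate alone yields the sharp range of $s$.

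As in \cite{J96}, the borderline $s=r+\tau_p$ is not decided. On the
half-space the operators are extended only to distributions with
bounded support, which is all that the theorems above require.

\section{Preliminaries}\label{prel-sect}

\subsection{Notation}
As usual $x=(x',x_n)$, $D=-\im\partial$,
$\ang\xi=(1+|\xi|^2)^{1/2}$ and $\gamma_ju=D_{x_n}^ju(\cdot,0)$. The
measure $\dbar\xi$ carries a factor $(2\pi)^{-1}$ for each variable.
Restriction to $\Rn_+$ is written $r^+$, extension by zero from
$\Rn_\pm$ is $e^\pm$, and $\|\cdot\|_p$ is the $L_p$ quasi-norm.

Functions on $\Rn$ and on $\R^{n-1}$ are treated together by the
following convention. If $x$ runs through $\R^{n-1}$, then $x=x'$, one
sets $x_n=0$ in all formulae, no $x_n$-derivatives occur, and $r^+$ is
the identity. Likewise $\xi=\xi'$ if $\xi$ runs through $\R^{n-1}$.

\subsection{The spaces}
Take $\Psi\in C^\infty(\R)$ with $\Psi(t)=1$ for $t\le1$ and
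$\Psi(t)=0$ for $t\ge\frac32$. In any dimension, let
$\Phi_0(\xi)=\Psi(|\xi|)$ and
$\Phi_j(\xi)=\Psi(2^{-j}|\xi|)-\Psi(2^{1-j}|\xi|)$ for $j\ge1$. With
$\Phi_{-1}=0$, the function $\tilde\Phi_j=\Phi_{j-1}+\Phi_j+\Phi_{j+1}$
equals $1$ on the support of $\Phi_j$. Writing $v_j=\Phi_j(D)v$, one
has
\[
 \|v\|_{B^s_{p,q}}=\bigl\|\{2^{js}\|v_j\|_p\}\bigr\|_{\ell_q},\qquad
 \|v\|_{F^s_{p,q}}=\bigl\|\,\|\{2^{js}v_j\}\|_{\ell_q}\bigr\|_p .
\]
The spaces on $\Rp$ and $\overline\Omega$ consist of restrictions, with
the quotient quasi-norm, and those on $\Gamma$ are defined by charts.
Fix $a>n/\min(1,p)$ and introduce Peetre's maximal function
\[
 v_j^*(x)=\sup_y\,(1+2^j|x-y|)^{-a}|v_j(y)|.
\]
It satisfies $v_j^*(x)\le(1+2^j|x-y|)^av_j^*(y)$. The following facts
are used.

\begin{itemize}
\item[(F1)] The spaces are complete, and
$\cS\hookrightarrow A^s\hookrightarrow A^{s-\eps}\hookrightarrow\cS'$
for $\eps>0$. They are invariant under smooth cut-offs and local
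diffeomorphisms, and $A^s\hookrightarrow C^k$ for $s>k+n/p$. See
\cite{T83,T92}.

\item[(F2)] A pseudo-differential operator with symbol in the uniform
class $S^d_{1,0}$ is bounded $A^s\to A^{s-d}$ on the whole Euclidean
space, for all $s$. Its quasi-norm is dominated by a seminorm of the
symbol. See \cite{Pa,Y}.

\item[(F3)] One has $\|v_j^*\|_p\le C\|v_j\|_p$ and
$\|\sup_j2^{js}v_j^*\|_p\le C\|\sup_j2^{js}|v_j|\,\|_p$. See \cite{Pe}
or \cite[1.4.1, 1.6.2]{T83}.
\end{itemize}

For sequences indexed by $\Z$, for $\eps>0$ and for any exponents
$t,t'\in\,]0,\infty]$,
\begin{equation}\label{seq-eq}
 \Bigl\|\bigl\{\|\{2^{-\eps|l-j|}c_j\}_j\|_{\ell_t}\bigr\}_l
 \Bigr\|_{\ell_{t'}}\le C\|\{c_j\}\|_{\ell_{t'}} .
\end{equation}
Indeed, the inner quasi-norm is at most
$C\sup_j2^{-\eps|l-j|/2}|c_j|$. One majorises this supremum by the
$\ell_{t'}$ quasi-norm and sums over $l$ first.

\subsection{Estimates near a hyperplane}
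Put $v_j^\flat(x')=v_j^*(x',0)$ and
\[
 \eta_k(x')=2^{k(n-1)}(1+2^k|x'|)^{-a},\qquad
 \omega_k(x_n)=(1+2^k|x_n|)^{-a}.
\]
The next lemma is the only place where the two scales are
distinguished.

\begin{lem}\label{slice-lem}
Let $s\in\R$, $v\in\cS$ and $f\in\cS'$, on $\Rn$ or on $\R^{n-1}$.

$1^\circ$
$\|\{2^{j(s-1/p)}\|v_j^\flat\|_p\}\|_{\ell_o}\le C\|v\|_{A^s}$.

$2^\circ$
$\|\eta_k*v_j^\flat\|_p\le C2^{(j-k)(n-1)(1/p-1)_+}\|v_j^\flat\|_p$
for $k\le j+1$.

$3^\circ$ If $|\Phi_l(D)f(x)|\le\omega_l(x_n)g_l(x')$ for all $l\ge0$,
then
\[
 \|f\|_{A^s}\le C\bigl\|\{2^{l(s-1/p)}\|g_l\|_p\}\bigr\|_{\ell_o}.
\]
\end{lem}

\begin{proof}
On $\R^{n-1}$, $1^\circ$ and $3^\circ$ follow at once from
\eqref{bd-eq} and (F3), so for these only $\Rn$ is considered.

$1^\circ$ In the strip $\Sigma_j=\{2^{-j-1}<x_n<2^{-j}\}$ one has
$v_j^\flat(x')\le2^av_j^*(x)$, whence
$2^{-j/p}\|v_j^\flat\|_p\le C\|v_j^*\|_{L_p(\Sigma_j)}$. In the $B$
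case (F3) now applies. In the $F$ case it applies because the strips
are disjoint, so that
$\sum_j2^{jsp}\|v_j^*\|^p_{L_p(\Sigma_j)}\le\|\sup_j2^{js}v_j^*\|_p^p$.

$2^\circ$ For $p\ge1$ this is Young's inequality. Let $p<1$. The
function $F(y')=\eta_k(x'-y')v_j^\flat(y')$ satisfies
$\sup_QF\le C\inf_QF$ on each dyadic cube $Q$ of side $2^{-j}$. Hence
\[
 \Bigl(\int F\,dy'\Bigr)^p\le\sum_Q|Q|^p\sup_QF^p
 \le C2^{j(n-1)(1-p)}\int F^p\,dy'.
\]
Integrate in $x'$ and use $\|\eta_k\|_p^p=C2^{-k(n-1)(1-p)}$.

$3^\circ$ The $B$ case follows from $\|\omega_l\|_p=C2^{-l/p}$. In the
$F$ case let $c_l=2^{l(s-1/p)}g_l(x')$ and
$\eps=\min(\frac1p,a-\frac1p)$. When $2^{-m-1}<|x_n|\le2^{-m}$ with
$m\in\Z$,
\[
 2^{ls}\omega_l(x_n)g_l(x')\le C2^{m/p}2^{-\eps|l-m|}c_l .
\]
By \eqref{seq-eq}, therefore,
\[
 \int_\R\|\{2^{ls}\omega_lg_l\}\|_{\ell_q}^p\,dx_n
 \le C\sum_m\|\{2^{-\eps|l-m|}c_l\}_l\|_{\ell_q}^p\le C\sum_lc_l^p ,
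\]
and it remains to integrate in $x'$.
\end{proof}

\section{Operators on \texorpdfstring{$\Rp$}{the half-space}}
\label{Rnp-sect}

\subsection{Review of the operators}
Let $z$ stand for zero, one or two normal variables in $]0,\infty[$.
The symbol-kernel space $\cK^\mu$ consists of the smooth functions
$f(x',z,\xi')$ such that, for all indices,
\begin{equation}\label{sk-eq}
 |D_{x'}^{\beta'}D_z^\gamma D_{\xi'}^{\alpha'}f|
 \le C\ang{\xi'}^{\mu-|\alpha'|+|\gamma|}(1+\ang{\xi'}|z|)^{-N}.
\end{equation}
All derivatives then extend continuously to $z\ge0$. Write
$\OP'(f)w=\int e^{\im x'\cdot\xi'}f\,\hat w(\xi')\,\dbar\xi'$, with $z$
as a parameter. The operators of order $d$, acting on $\cS(\R^{n-1})$
or on $r^+\cS(\Rn)$, are as follows, cf.\ \cite{GK,J96}.

A pseudo-differential operator $S$ on $\R^{n-1}$ is $\OP'(h)$ with
$h(x',\xi')\in\cK^d$. A Poisson operator $K$ is $\OP'(h)$ with
$h(x',x_n,\xi')\in\cK^d$. A singular Green operator $G$ and a trace
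operator $T$ both have the form
\begin{equation}\label{GT-eq}
 u\mapsto\sum_{j\ge0}\OP'(h_j)\gamma_ju
 +\int_0^\infty\OP'(\tilde g)u(\cdot,y_n)\,dy_n ,
\end{equation}
with finitely many non-zero $h_j(x,\xi')\in\cK^{d-j}$ and with
$\tilde g(x,y_n,\xi')\in\cK^{d+1}$. Here $x\in\Rn_+$ for $G$, and
$x\in\R^{n-1}$ for $T$.

Finally $P_+=r^+Pe^+$, where $P=\sigma(x,D)$ and
$\sigma\in S^d_{1,0}(\Rn\times\Rn)$ satisfies the uniform two-sided
transmission condition: for all indices and each fixed $\xi'$,
\begin{equation}\label{tr-eq}
 \sup_{x'\in\R^{n-1},\ z\ne0}
 |z^lD_z^m\mathcal F^{-1}_{\xi_n\to z}
   D_\xi^\alpha D_x^\beta\sigma(x',0,\xi)|<\infty .
\end{equation}

\subsection{The transmission condition}
Set $\tilde\sigma(x,z,\xi')=\mathcal F^{-1}_{\xi_n\to z}\sigma(x,\xi)$.
This is smooth for $z\ne0$, since multiplication by $z$ corresponds to
$-D_{\xi_n}$, which lowers the order.

\begin{lem}\label{tr-lem}
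If \eqref{tr-eq} holds, then $\tilde\sigma(x,x_n+y_n,\xi')$ belongs to
$\cK^{d+1}$, the normal variables being $x_n,y_n>0$.
\end{lem}

\begin{proof}
Condition \eqref{tr-eq} is preserved when $D_x$, $D_{\xi'}$, $D_z$ or
multiplication by $z$ is applied to $\tilde\sigma$, and the order
changes by $0$, $-1$, $1$ and $-1$, respectively. With
$\lambda=\ang{\xi'}$, it is thus enough to show, for all $d$ and all
such $\sigma$, that
\begin{equation}\label{tr1-eq}
 |\tilde\sigma(x,z,\xi')|\le C\lambda^{d+1}
 \quad\text{for }0\le x_n\le z,\ z>0 .
\end{equation}
For $d<-1$ this holds for all $x$ and $z$, because
$\int\ang\xi^d\,d\xi_n=C\lambda^{d+1}$.

Next let $x_n=0$ and $d=-1$. By Plancherel's theorem
$f=\tilde\sigma(x',0,\cdot,0)$ is an $L_2$ function, and by
\eqref{tr-eq} it is bounded, uniformly in $x'$. Let $\chi(t)=\Psi(|t|)$
and write
\[
 \sigma(x',0,\xi)=(1-\chi(\xi_n/\lambda))\,\sigma(x',0,0,\xi_n)+R.
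\]
Then $|R|\le C\lambda/(\lambda^2+\xi_n^2)$: for $|\xi_n|\le2\lambda$
the two other terms are $O(\lambda^{-1})$, and for $|\xi_n|\ge2\lambda$
the mean value theorem in $\xi'$ applies. So
$\tilde\sigma=f-\lambda\check\chi(\lambda\,\cdot)*f+\mathcal F^{-1}R$
is bounded, as required.

For $x_n=0$ and $d>-1$, use induction on $\lceil d\rceil$. The
hypothesis for $\nabla_{\xi'}\sigma$, together with \eqref{tr-eq} at
$\xi'=0$, gives
\[
 |\tilde\sigma(x',0,z,\xi')|
 \le C+C\int_0^{|\xi'|}\ang t^d\,dt\le C\lambda^{d+1}.
\]

Finally, for $0\le x_n\le z$ and an integer $M>\max(d+1,0)$, Taylor's
formula yields
\[
 |\tilde\sigma(x,z,\xi')|
 \le\sum_{l<M}|z^l\partial_{x_n}^l\tilde\sigma(x',0,z,\xi')|
 +\sup_{y\in\Rn}|z^M\partial_{x_n}^M\tilde\sigma(y,z,\xi')|.
\]
The sum is $O(\lambda^{d+1})$ by the case $x_n=0$. So is the last term,
which comes from a symbol of order $d-M<-1$.
\end{proof}

\subsection{A common form}
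Let $v\in\cS(\Rn)$. For $x_n>0$ one has
\begin{equation}\label{Pminus-eq}
 P(1_{\{y_n<0\}}v)(x)=\int_{-\infty}^0
 \OP'(\tilde\sigma(x,x_n-y_n,\xi'))v(\cdot,y_n)\,dy_n .
\end{equation}
Indeed, if $v$ vanishes for $y_n$ near $0$, this is the convolution
theorem in the last variable. In general, apply it to
$(1-\Psi(\nu|y_n|))v$ and let $\nu\to\infty$. The left side converges
in $\cS'$, and the right side converges boundedly by
Lemma~\ref{tr-lem}.

Now let $L=P_++G$, or let $L=T$ and $P=0$. Extend the symbol-kernel in
\eqref{GT-eq} to negative $y_n$ by
\[
 \tilde h(x,y_n,\xi')=
 \begin{cases}
  \tilde g(x,y_n,\xi'),&y_n>0,\\
  -\tilde\sigma(x,x_n-y_n,\xi'),&y_n<0 .
 \end{cases}
\]
By Lemma~\ref{tr-lem}, $\tilde h$ satisfies the estimates of
$\cK^{d+1}$ on either side of $y_n=0$. Since
$e^+r^+v=v-1_{\{y_n<0\}}v$, formula \eqref{Pminus-eq} gives
\begin{equation}\label{L-eq}
 Lr^+v=r^+Pv+\sum_{j\ge0}\OP'(h_j)\gamma_jv
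 +\int_\R\OP'(\tilde h)v(\cdot,y_n)\,dy_n .
\end{equation}
Let $[f]=f(0+)-f(0-)$ denote the jump at $y_n=0$, and continue the
sequence $(h_j)$ to negative indices by
\[
 h_{-1-k}=\im^{k+1}[\partial_{y_n}^k\tilde h],\qquad k\ge0 .
\]

\begin{defn}\label{class-defn}
$L$ has \emph{class} $r\in\Z$ if $h_j=0$ for all $j\ge r$. The
operators $K$ and $S$ have every class.
\end{defn}

This is the usual notion. For $r\ge0$ it says that $\gamma_j$ occurs in
\eqref{GT-eq} only for $j<r$. For $r<0$ it says that $LD_{x_n}^m$ has
class $0$ for $0\le m\le-r$, because integration by parts in
\eqref{L-eq} shows that $\gamma_j$ enters $LD_{x_n}^m$ with the
coefficient $\OP'(h_{j-m})$. In the notation of \cite{J96},
$\OP'(h_{-1-k})$ is $S_T^{(k)}$ or $K_P^{(k)}+K_G^{(k)}$.

\begin{defn}
Let each of $x$ and $\xi$ run through $\Rn$ or $\R^{n-1}$. A smooth
function $h(x,\xi)$ is a \emph{layer symbol} of order $d$ and class $r$
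if, for all $\alpha$, $\beta$ and $N$,
\begin{equation}\label{layer-eq}
 |D_x^\beta D_\xi^\alpha h|\le
 C\ang{\xi'}^{d-|\alpha'|+\beta_n}\ang\xi^{-\alpha_n}
 \Bigl(\frac{\ang\xi}{\ang{\xi'}}\Bigr)^{r-1}
 (1+\ang{\xi'}|x_n|)^{-N}.
\end{equation}
For $v\in\cS$ put
$\OPL(h)v(x)=\int e^{\im x'\cdot\xi'}h(x,\xi)\hat v(\xi)\,\dbar\xi$.
\end{defn}

Condition \eqref{layer-eq} gets weaker as $r$ grows, and it does not
depend on $r$ if $\xi=\xi'$.

\begin{prop}\label{layer-prop}
Let $L$ be one of $P_++G$, $K$, $T$ and $S$, of order $d$ and class
$r$, and set $P=0$ in the last three cases. There is a layer symbol $h$
of order $d$ and class $r$ such that
\begin{equation}\label{form-eq}
 Lr^+v=r^+(P+\OPL(h))v\quad\text{for }v\in\cS .
\end{equation}
For $L=T$, and for $L=P_++G$ when $x_n>0$, it satisfies
\begin{equation}\label{lim-eq}
 \lim_{\xi_n\to\infty}\xi_n^{1-r}h(x,\xi)=h_{r-1}(x,\xi').
\end{equation}
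\end{prop}

\begin{proof}
When $x_n$ is present, it suffices to construct $h$ for $x_n>0$.
Indeed, by \cite{Se} there are numbers $c_\nu$ with
$\sum_{\nu\ge0}|c_\nu|2^{\nu m}<\infty$ and
$\sum_{\nu\ge0}c_\nu(-2^\nu)^m=1$ for all integers $m\ge0$. Setting
$h=\sum c_\nu h(x',-2^\nu x_n,\xi)$ for $x_n<0$ gives a smooth
extension that still satisfies \eqref{layer-eq}.

For $K$ and $S$, \eqref{layer-eq} is just \eqref{sk-eq}. In the other
cases \eqref{L-eq} gives \eqref{form-eq} with
\[
 h(x,\xi)=\sum_{0\le j<r}h_j(x,\xi')\xi_n^j+I(x,\xi),\qquad
 I=\int_\R e^{\im y_n\xi_n}\tilde h(x,y_n,\xi')\,dy_n .
\]
Each term $h_j\xi_n^j$ satisfies \eqref{layer-eq} with $j+1\le r$ in
place of $r$.

To treat $I$, let $m=\max(-r,0)$ and $\lambda=\ang{\xi'}$. Then
$D_x^\beta D_\xi^\alpha I=\int e^{\im y_n\xi_n}f\,dy_n$ with
$f=y_n^{\alpha_n}D_x^\beta D_{\xi'}^{\alpha'}\tilde h$. For $y_n\ne0$,
\[
 |\partial_{y_n}^kf|\le CE\lambda^k(1+\lambda|y_n|)^{-2},\qquad
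 E:=\lambda^{d+1-|\alpha|+\beta_n}(1+\lambda x_n)^{-N}.
\]
Put $\nu=m+\alpha_n+1$. By Definition~\ref{class-defn},
$[\partial_{y_n}^kf]=0$ for $k<\nu-1$. So $\nu$ integrations by parts
on each half-line give
\begin{equation}\label{parts-eq}
 \xi_n^\nu D_x^\beta D_\xi^\alpha I
 =\im^\nu[\partial_{y_n}^{\nu-1}f]
 +\im^\nu\int_{y_n\ne0}e^{\im y_n\xi_n}\partial_{y_n}^\nu f\,dy_n
 =O(E\lambda^{\nu-1}).
\end{equation}
Also $|D_x^\beta D_\xi^\alpha I|\le\int|f|\,dy_n\le CE\lambda^{-1}$.
Together these bounds give
$|D_x^\beta D_\xi^\alpha I|\le CE\lambda^{\nu-1}\ang\xi^{-\nu}$, which
is \eqref{layer-eq} with $-m\le r$ in place of $r$.

For $r\ge1$, \eqref{lim-eq} holds because $I\to0$. For $r\le0$ it
follows from \eqref{parts-eq} with $\alpha=\beta=0$ and the
Riemann--Lebesgue lemma.
\end{proof}

\section{Continuity on \texorpdfstring{$\Rp$}{the half-space}}
\label{cont-sect}

\subsection{A pointwise estimate}
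Consider smooth functions $b(x,\xi)$ depending on integers $j,k\ge0$
with $k\le j+1$. Such a family is called \emph{normalised} if $b$
vanishes for $\xi$ outside the support of
$\Phi_k(\xi')\tilde\Phi_j(\xi)$ and
\begin{equation}\label{norm-eq}
 |D_x^\beta D_\xi^\alpha b|\le
 C_{\alpha\beta}\,2^{k\beta_n-k|\alpha'|-j\alpha_n}\omega_k(x_n)
\end{equation}
with constants independent of $j$ and $k$. This property is preserved
by $D_{x'}$ and $2^{-k}D_{x_n}$, and by multiplication by $2^{-k}\xi'$
or $2^k\ang{\xi'}^{-1}$.

\begin{lem}\label{point-lem}
If $b$ is normalised and $N>0$, then, uniformly in $j$, $k$, $l$ and
$v\in\cS$,
\[
 |\Phi_l(D)\OPL(b)v_j(x)|\le
 C2^{-N|l-k|}\,\omega_l(x_n)\,(\eta_k*v_j^\flat)(x').
\]
\end{lem}

\begin{proof}
The kernel of $\OPL(b)$ is
$\int e^{\im(x'-y')\cdot\xi'-\im y_n\xi_n}b(x,\xi)\,\dbar\xi$, where
$|\xi'|\le C2^k$ and $|\xi_n|\le C2^j$ on the support. Integration by
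parts bounds it by
\[
 C\omega_k(x_n)\,\eta_k(x'-y')\cdot2^j(1+2^j|y_n|)^{-a-2},
\]
the last factor being absent if $\xi=\xi'$. Since
$|v_j(y)|\le(1+2^j|y_n|)^av_j^\flat(y')$, it follows that
\[
 |\OPL(b)v_j(x)|\le CW(x),\qquad
 W(x):=\omega_k(x_n)(\eta_k*v_j^\flat)(x').
\]
Here $W(x-z)\le(1+2^k|z|)^{2a}W(x)$ and
$\omega_k\le2^{a|l-k|}\omega_l$. For $\psi\in\cS$, writing
$\psi(2^{-l}D)$ as a convolution therefore gives
\begin{equation}\label{crude-eq}
 |\psi(2^{-l}D)\OPL(b)v_j|\le
 C2^{3a|l-k|}\,\omega_l\cdot(\eta_k*v_j^\flat).
\end{equation}
It remains to gain a factor $2^{-2M|l-k|}$, where $M$ is an integer
with $2M\ge N+3a$. This is done by means of the identity
\begin{equation}\label{comm-eq}
 D_x\OPL(b)=\OPL((\xi',0)b)+\OPL(D_xb).
\end{equation}

If $l>k$, then $\Phi_l(D)=2^{-2Ml}\psi(2^{-l}D)\Delta^M$ for a fixed
$\psi\in\cS$. By \eqref{comm-eq}, $\Delta^M\OPL(b)=2^{2Mk}\OPL(b')$
with $b'$ normalised. Apply \eqref{crude-eq} to $b'$.

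If $l\le k$, write $b=2^{-2Mk}(1+|\xi'|^2)^Mb'$ with $b'$ normalised.
Removing the factors $\xi'$ one at a time by \eqref{comm-eq}, one gets
\[
 \OPL(b)=2^{-2Mk}\sum_{|\gamma|\le2M}D_{x'}^\gamma\OPL(b_\gamma)
\]
with normalised $b_\gamma$. Now
$\Phi_l(D)D_{x'}^\gamma=2^{l|\gamma|}\psi(2^{-l}D)$ with $\psi$ in a
fixed finite subset of $\cS$, so \eqref{crude-eq} applies to each term.
\end{proof}

\subsection{Boundedness}
In the next theorem each of the two spaces is taken over $\Rn$ or
$\R^{n-1}$, as dictated by $h$; recall \eqref{bd-eq}.

\begin{thm}\label{layer-thm}
If $h$ is a layer symbol of order $d$ and class $r$, and
$s>r+\tau_p$, then
\[
 \|\OPL(h)v\|_{A^{s-d}}\le C\|v\|_{A^s}\quad\text{for }v\in\cS .
\]
\end{thm}

\begin{proof}
For $k\le j+1$ let
\[
 b_{jk}=2^{-kd-(j-k)(r-1)}h(x,\xi)\Phi_k(\xi')\tilde\Phi_j(\xi).
\]
This family is normalised by \eqref{layer-eq}, as $\ang{\xi'}\sim2^k$
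and $\ang\xi\sim2^j$ on its support. Since $\Phi_k(\xi')\Phi_j(\xi)=0$
for $k>j+1$,
\[
 \OPL(h)v=\sum_{k\le j+1}2^{kd+(j-k)(r-1)}\OPL(b_{jk})v_j ,
\]
and the double series converges uniformly because $\hat v\in\cS$.
Lemma~\ref{point-lem} gives $|\Phi_l(D)\OPL(h)v|\le\omega_lg_l$ with
\[
 g_l=C\sum_{k\le j+1}2^{-N|l-k|+kd+(j-k)(r-1)}\,\eta_k*v_j^\flat .
\]
Set $\delta=s-r-\tau_p>0$ and $c_j=2^{j(s-1/p)}\|v_j^\flat\|_p$, and
choose $N=|s-d-\frac1p|+\delta+1$. For $t=\min(1,p)$ the power
$\|\cdot\|_p^t$ is subadditive. So Lemma~\ref{slice-lem}~$2^\circ$ and
\eqref{tau-eq} yield
\begin{align*}
 \bigl(2^{l(s-d-1/p)}\|g_l\|_p\bigr)^t
 &\le C\sum_{k\le j+1}
   \bigl(2^{-(\delta+1)|l-k|}\,2^{-\delta(j-k)}c_j\bigr)^t\\
 &\le C\sum_j\bigl(2^{-\delta|l-j|}c_j\bigr)^t ,
\end{align*}
where the last step uses $j-k\ge|j-k|-2$. By
Lemma~\ref{slice-lem}~$3^\circ$, then \eqref{seq-eq}, and then
Lemma~\ref{slice-lem}~$1^\circ$,
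\[
 \|\OPL(h)v\|_{A^{s-d}}\le C\|\{c_j\}\|_{\ell_o}\le C\|v\|_{A^s}.
 \qedhere
\]
\end{proof}

The passage to distributions needs a little care, since $\cS$ is not
dense when $p$ or $q$ is infinite. Take $\varrho\in C_0^\infty(\Rn_-)$
with integral $1$, let $\varrho_\nu=\nu^n\varrho(\nu\,\cdot)$, and put
\[
 J_\nu u=r^+(\varrho_\nu*v)\quad\text{when }u=r^+v .
\]
By the support condition on $\varrho$, this depends only on $u$. On
$\R^{n-1}$, let $J_\nu$ be an ordinary mollifier.

\begin{cor}\label{ext-cor}
Let $L$ be as in Proposition~\ref{layer-prop}, let $s>r+\tau_p$ and
$\psi\in C_0^\infty$. For $u$ in $A^s(\Rp)$, respectively
$A^s(\R^{n-1})$, the limit $\lim_{\nu\to\infty}LJ_\nu(\psi u)$ exists
in $\mathcal D'$. It defines a bounded operator $A^s\to A^{s-d}$, equal
to $L(\psi u)$ when $u$ is smooth up to the boundary.
\end{cor}

\begin{proof}
By (F1), $\psi u=r^+v$ for a compactly supported $v$ with
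$\|v\|_{A^s}\le C\|u\|_{A^s}$. The symbols $\hat\varrho(\xi/\nu)$ are
bounded in $S^0_{1,0}$ and tend to $1$ in $S^\eps_{1,0}$ for each
$\eps>0$. By (F2), the $C_0^\infty$ functions $\varrho_\nu*v$ thus
satisfy
\begin{equation}\label{moll-eq}
 \|\varrho_\nu*v\|_{A^s}\le C\|u\|_{A^s},\qquad
 \varrho_\nu*v\to v\quad\text{in }A^{s-\eps}.
\end{equation}
Let $w^\nu=(P+\OPL(h))(\varrho_\nu*v)$, so that
$LJ_\nu(\psi u)=r^+w^\nu$, and take $\eps<s-r-\tau_p$. By (F2) and
Theorem~\ref{layer-thm}, $\|w^\nu\|_{A^{s-d}}\le C\|u\|_{A^s}$, and
$w^\nu$ converges in $A^{s-d-\eps}$ to some $w$. In particular
$\Phi_l(D)w^\nu\to\Phi_l(D)w$ pointwise, and Fatou's lemma gives
$\|w\|_{A^{s-d}}\le C\|u\|_{A^s}$. If $u$ is smooth, the limit can be
computed with $v\in C_0^\infty$, and then $\varrho_\nu*v\to v$ in
$\cS$.
\end{proof}

\subsection{Necessity of the class condition}

\begin{prop}\label{sharp-prop}
Let $L=P_++G$ or $L=T$ have class $r$, and let $s<r+\tau_p$. Suppose
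that for each test function $\varphi$ on $\Rn_+$, respectively
$\R^{n-1}$,
\[
 |\ang{Lr^+v,\varphi}|\le C_\varphi\|v\|_{A^s}
 \quad\text{for }v\in\cS(\Rn).
\]
Then $L$ has class $r-1$.
\end{prop}

\begin{proof}
By \eqref{form-eq} and (F2), the functional
$\Lambda(v)=\ang{\OPL(h)v,\varphi}$ obeys a bound of the same kind.
Take $\hat f\in C_0^\infty(\R^{n-1})$ and
$\hat w\in C_0^\infty(\,]\frac34,1[\,)$ with
$\int t^{r-1}\hat w(t)\,\dbar t=1$, and set
\[
 v^j(x)=2^{j(1-r)}f(x')w(2^jx_n).
\]
For large $j$ the spectrum of $v^j$ lies in
$\frac342^j\le|\xi|\le2^j$, where $\Phi_j=1$ and all other $\Phi_l$
vanish. Hence $|\Lambda(v^j)|\le C2^{js}\|v^j\|_p$, and this is used
for $p\ge1$. For $p<1$, use instead that $v^j=\check\Phi_j*v^j$ and
that, by dilation,
$\|\check\Phi_j(\cdot-y)\|_{A^s}=C2^{j(s+n-n/p)}$ for $j\ge2$:
\[
 |\Lambda(v^j)|
 =\Bigl|\int\Lambda(\check\Phi_j(\cdot-y))v^j(y)\,dy\Bigr|
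 \le C2^{j(s+n-n/p)}\|v^j\|_1 .
\]
In both cases $|\Lambda(v^j)|\le C2^{j(s-r-\tau_p)}\to0$. On the other
hand, \eqref{layer-eq} and \eqref{lim-eq} show that
\[
 \OPL(h)v^j(x)=\iint e^{\im x'\cdot\xi'}2^{j(1-r)}h(x,\xi',2^jt)
 \hat f(\xi')\hat w(t)\,\dbar t\,\dbar\xi'
\]
converges boundedly to $\OP'(h_{r-1})f(x)$ on the support of $\varphi$.
So $\ang{\OP'(h_{r-1})f,\varphi}=0$ for all $f$ and $\varphi$ as above,
which means that $h_{r-1}=0$.
\end{proof}

\section{Green operators}\label{grn-sect}

Operators on $\overline\Omega$ are defined through local coordinates,
see \cite{G96,GK}. Choose a finite smooth partition of unity
$1=\sum\rho_i$ on $\overline\Omega$, so fine that any two of the
$\rho_i$ are supported in a common chart. The charts need not be
connected, and they carry $\Omega$ into $\Rn_+$ and $\Gamma$ into
$\{x_n=0\}$. Then $\cA$ has order $d$ and class $r$ precisely when the
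scalar entries $L$ of all the $\rho_i\cA\rho_j$, written in such
charts, have this order and class in the sense of
Section~\ref{Rnp-sect}.

\begin{proof}[Proof of Theorem~\ref{cont-thm}]
Each such $L$ equals $\psi L\psi$ for a cut-off function $\psi$
supported in the chart. So Corollary~\ref{ext-cor} and (F1) give a
bounded extension of $\cA=\sum\rho_i\cA\rho_j$. The limit in that
corollary refers neither to $(s,p,q)$ nor to the scale, so the
extensions agree. This proves $1^\circ$. Under the hypothesis of
$2^\circ$, (F1) shows that Proposition~\ref{sharp-prop} applies to each
$L$ coming from $P_\Omega+G$ or $T$. Hence these all have class $r-1$.
\end{proof}

By \eqref{moll-eq} and the partition of unity,
\begin{equation}\label{appr-eq}
 \text{each $u\in A^s$ is a limit in $A^{s-\eps}$ of smooth functions,
 for every $\eps>0$.}
\end{equation}
As the condition $s>r+\tau_p$ is open, there is only one family of
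extensions as in Theorem~\ref{cont-thm}~$1^\circ$. In particular the
operators constructed here are those of \cite{J96}. For the same
reason, identities between such operators extend from smooth functions
to all admissible spaces.

\subsection{Fredholm properties}
Ellipticity enters only through the following result of the symbolic
calculus \cite[Thm.~5.4]{G90}. If $\cA$ is injectively, respectively
surjectively, elliptic of order $d$ and class $r$, there is a Green
operator $\tA$ of order $-d$ and class $r-d$ such that
\begin{equation}\label{par-eq}
 \tA\cA=1-\cR\ \text{ on }X^\infty,\quad\text{respectively}\quad
 \cA\tA=1-\cR'\ \text{ on }Y^\infty .
\end{equation}
Here $\cR$ and $\cR'$ are Green operators of order $-\infty$, of class
$r$ and $r-d$.

For an admissible pair, Theorem~\ref{cont-thm} and (F1) show that
$\tA\colon Y\to X$, $\cR\colon X\to X^\infty$ and
$\cR'\colon Y\to Y^\infty$ are continuous. By \eqref{appr-eq}, the
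identities \eqref{par-eq} hold on $X$ and $Y$. Let $(X_0,Y_0)$ be the
admissible pair of Hilbert spaces with $(s,p,q)=(r,2,2)$. On these,
$\cR$ and $\cR'$ are compact, so $1-\cR$ and $1-\cR'$ are Fredholm
operators.

\begin{proof}[Proof of Theorem~\ref{fred-thm}]
$1^\circ$ The regularity statement follows from $u=\tA\cA u+\cR u$.
Choose bounded operators $B$ and $\Pi$ on $X_0$, with $\Pi$ of finite
rank, such that $B(1-\cR)=1-\Pi$. Then $B_1=1+\cR+\cR B\cR$ is bounded
on every $X$, and
\[
 B_1\tA\cA=1-\cR^2+\cR(1-\Pi)\cR=1-\cR\Pi\cR .
\]
Thus $\ker\cA$ lies in the finite dimensional space
$\cR\Pi X_0\subset X^\infty$, and so it equals the kernel on
$X^\infty$. Moreover, $\cA$ has a bounded left inverse on
$\ker(\Pi\cR)$, a closed subspace of finite codimension in $X$. Hence
$\cA X$ is the sum of a closed and a finite dimensional subspace, and
such a sum is closed \cite[Thm.~1.42]{R}.

$2^\circ$ Since $\cR'Y_0\subset Y^\infty$, one has
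\[
 Y^\infty\cap(1-\cR')Y_0=(1-\cR')Y^\infty\subset\cA X^\infty .
\]
The space on the left is closed and of finite codimension in
$Y^\infty$. Consequently $\cA X^\infty$ is the kernel of a continuous
linear surjection $\Theta\colon Y^\infty\to\C^m$ for some $m\ge0$. As
$\Theta=\Theta\cR'$ on $Y^\infty$, this formula extends $\Theta$
continuously to every $Y$. The claim is that
\begin{equation}\label{range-eq}
 \cA X=\{\,f\in Y\mid\Theta f=0\,\}.
\end{equation}
Indeed, $\Theta\cA=0$ on $X$ by \eqref{appr-eq}. Conversely,
$\Theta f=0$ means that $\cR'f\in\cA X^\infty$, and then
$f=\cA\tA f+\cR'f\in\cA X$.

By \eqref{range-eq} the range is closed, and a subspace
$\cN\subset Y^\infty$ complements it if and only if
$\Theta\colon\cN\to\C^m$ is bijective. Such subspaces exist, and the
condition does not involve the pair $(X,Y)$.

$3^\circ$ For $(g,\eta)\in\cN$, regard $\int_\Omega f\cdot\bar g$ and
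$\int_\Gamma\varphi\cdot\bar\eta$ as constant functions on $\Gamma$.
They are then given by operators of the types $T$ and $S$, of order
$-\infty$. The first has class $r-d$ by Definition~\ref{class-defn},
because $\gamma_jg=0$ for $j<d-r$. By Theorem~\ref{cont-thm}, the
elements of $\cN$ therefore define continuous functionals on every $Y$.

If $\cA X=\cN^\perp\cap Y$ for one pair, \eqref{range-eq} shows that
these functionals are exactly the linear combinations of the components
of $\Theta$. This then holds on $Y^\infty$, and by \eqref{appr-eq} on
every $Y$. So $\cA X=\cN^\perp\cap Y$ for all pairs. Since the pairing
is positive definite, $\dim\cN=m$ and $\cN\cap\cN^\perp=\{0\}$. Hence
$\cN$ is a range complement.
\end{proof}

\subsection{Multi-order operators}\label{mo-ssect}
Let $\cA=(\cA_{ij})$ act between sections of vector bundles $V_j$ and
$V_i'$, each lying over $\overline\Omega$ or $\Gamma$. Suppose that
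$\cA_{ij}$ has order $d+b_i+a_j$ and class $r+a_j$, with integers $a_j$
and $b_i$, and put
\[
 X=\bigoplus_jA^{s+a_j}(V_j),\qquad
 Y=\bigoplus_iA^{s-d-b_i}(V_i').
\]
The proof of Theorem~\ref{cont-thm} deals with one scalar entry at a
time, so it applies in local trivialisations. For $\cA_{ij}$ its
condition reads $s+a_j>r+a_j+\tau_p$, which is again $s>r+\tau_p$.

In the one- or two-sided elliptic case, \eqref{par-eq} holds by
\cite[Cor.~5.5]{G90}, with $\tA_{ji}$ of order $-d-b_i-a_j$ and class
$r-d-b_i$. The $j$th column of $\cR$ has class $r+a_j$, and the $i$th
column of $\cR'$ has class $r-d-b_i$. So both parts of
Theorem~\ref{cont-thm} apply to $\tA$ as well, and the proof of
Theorem~\ref{fred-thm} is unchanged. In $3^\circ$ the assumption on the
interior components $g_i$ becomes $\gamma_kg_i=0$ for $k<d+b_i-r$. This
gives \cite[Thm.~5.2]{J96}.

\end{document}
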